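# An elementary proof of Zhao's theorem on the simple quotients of the Ashihara–Miyamoto vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao identified the simple quotient of the Ashihara–Miyamoto vertex operator algebra $V_{\mathcal J,r}$, for every nonzero integer $r$, with the invariants of $O(m)$, $Sp(2n)$ or $OSp(1|2n)$ in a free field algebra. We give a short, self-contained proof. One quadratic identity and a positivity argument replace the first fundamental theorems of invariant theory, complete reducibility, and the general simplicity theorems for fixed-point subalgebras. An eigenvalue argument replaces the inductive proof of generation in weight two. We also include a complete proof of the accompanying character formula.

## 1. Introduction

All spaces are complex. VOA means vertex operator algebra.

### 1.1. The Ashihara–Miyamoto algebra

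Let $\mathfrak h$ be a space with a nondegenerate symmetric bilinear form and an orthonormal basis $h_1,\dots,h_d$, where $d\ge2$. Let $\mathcal J$ be the Jordan algebra of symmetric $d\times d$ matrices, with product $A\circ A'=\frac12(AA'+A'A)$.

Let $H=\bigoplus_{k\in\mathbb Z}\mathfrak h(k)$ be a sum of copies of $\mathfrak h$, with the skew form
$$\kappa\big(h(k),h'(k')\big)=k\,\delta_{k+k',0}\,(h,h').$$
In the enveloping algebra of the Heisenberg algebra $H\oplus\mathbb Cc$, let $\mathcal L$ be the span of $c$ and the products $uv$ with $u,v\in H$. By the Poincaré–Birkhoff–Witt theorem, all linear relations among these elements follow from bilinearity and
$$uv-vu=\kappa(u,v)\,c. \tag{1}$$
The commutator divided by $c$ is a Lie bracket on $\mathcal L$. For this bracket $c$ is central and
$$[uv,u'v']=\kappa(v,u')\,uv'+\kappa(u,u')\,vv'+\kappa(v,v')\,u'u+\kappa(u,v')\,u'v. \tag{2}$$

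Write ${:}h(k)h'(k'){:}$ for the product with the larger mode on the right. Let $M_r$ be the $\mathcal L$-module generated by a vector $\mathbf 1$ with defining relations
$$c\mathbf 1=r\mathbf 1,\qquad {:}h(k)h'(k'){:}\,\mathbf 1=0\quad\text{if }\max(k,k')\ge0 .$$
Ashihara and Miyamoto [AM] showed that the fields
$$L_{st}(z)=\tfrac12\sum_{k,k'\in\mathbb Z}{:}h_s(k)h_t(k'){:}\,z^{-k-k'-2}\qquad(1\le s,t\le d)$$
generate from $\mathbf 1$ a VOA $V_{\mathcal J,r}\subseteq M_r$, with Virasoro field $\sum_sL_{ss}(z)$. Its weight-zero space is $\mathbb C\mathbf 1$. Every proper ideal therefore lies in positive weights, so there is exactly one simple quotient.

### 1.2. The theorem

Let $W\neq0$ be a superspace with a nondegenerate even supersymmetric form $(\ ,\ )$. Assume that its dimension $(m|2n)$ has one of the shapes
$$(m|0),\qquad(0|2n),\qquad(1|2n),$$
and put $r=m-2n$. Every nonzero integer $r$ arises in this way.

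Let $F$ be the free supercommutative algebra on $\bigoplus_{k<0}\mathfrak h(k)\otimes W$. For $u\in H$ and $w\in W$, let $u^w$ be the usual Fock operator. Negative modes act by multiplication, zero modes by zero, and positive modes by superderivations. The supercommutators are
$$[u^w,v^{w'}]=\kappa(u,v)\,(w,w'). \tag{3}$$
The fields $h^w(z)=\sum_kh(k)^wz^{-k-1}$ make $F$ a vertex operator superalgebra. It is the tensor product of the Heisenberg VOA of $\mathfrak h\otimes W_{\bar0}$ and the symplectic fermions of $\mathfrak h\otimes W_{\bar1}$.

The group $O(m)\times Sp(2n)$ acts on $F$ by automorphisms. The Lie superalgebra $\mathfrak{osp}(W)$ acts by superderivations, with $[X,u^w]=u^{Xw}$. *Invariant* will mean fixed by the group and killed by $\mathfrak{osp}(W)$. Let $V\subset F$ be the subalgebra of invariants. In the three cases it is $F^{O(m)}$, $F^{Sp(2n)}$ and $F^{OSp(1|2n)}$.

**Theorem A** (Zhao [Z, Theorem 1]). *Let $d\ge2$ and $r\in\mathbb Z\setminus\{0\}$.*

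1. *$V_0=\mathbb C1$, $V_1=0$, the central charge is $dr$, and the Griess algebra $V_2$ is isomorphic to $\mathcal J$.*
2. *$V$ is generated by $V_2$.*
3. *$V$ is the simple quotient of $V_{\mathcal J,r}$.*

### 1.3. Previous work

Niibori and Sagaki [NS] proved that $V_{\mathcal J,r}=M_r$, and that this VOA is simple exactly when $r\notin\mathbb Z$. For integral $r$ they gave generators of the maximal ideal. Zhao then proved Theorem A, and treated related algebras in [Z2, Z3].

The proof in [Z], the simplest known to me, has four ingredients.

- A spanning set of $V$ comes from the first fundamental theorems for $O(m)$ and $Sp(2n)$ [W] and for the orthosymplectic supergroup [S, LZ].
- Generation by $V_2$ is proved by an induction with a sequence of commutator computations, modelled on [NS].
- Simplicity in the first two cases comes from complete reducibility and the fixed-point theorem of [DLM].
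- Simplicity in the third case comes from complete reducibility for $\mathfrak{osp}(1|2n)$ and the theory of invariant bilinear forms [Li].

One could instead quote Howe duality [H] and its super analogue, but the standard proofs of those results rest on the same fundamental theorems and on complete reducibility.

### 1.4. What is new

The contribution is a proof of Theorem A that needs none of these four ingredients. Beyond the constructions above and basic vertex algebra identities, it uses only linear algebra. It has two steps.

- The Virasoro zero mode attached to one vector $h_s$ separates the summands of each mode of $L_{st}(z)$, for $t\ne s$ (Lemma 2). This reduces generation and simplicity to two statements about polynomials.
- Both statements follow from a single family of operators $T_{il}$, whose common kernel on $V$ consists of the constants (Lemmas 3 and 4). In particular, the three first fundamental theorems are proved along the way.

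Several tools are borrowed. Polarization operators and the Fischer inner product are classical. Identities like Lemma 3 are known as Casimir constraints in bilocal field theory [DDJY, AMGJY], and their tensor form involves Nazarov's Jucys–Murphy elements [N]. The use of an auxiliary mode at the end of Lemma 2 comes from [NS, proof of Proposition 3.4]. I do not know an earlier source for the argument of Lemma 4.

## 2. Quadratic operators

Fix a homogeneous basis of $W$ that is orthonormal on the even part. The letters $a,b$ range over this basis. Put $\varepsilon_a=(-1)^{|a|}$, so that $\sum_a\varepsilon_a=r$. Define the dual basis by $(\bar a,b)=\delta_{ab}$. Then
$$w=\sum_a(\bar a,w)\,a=\sum_a\varepsilon_a(a,w)\,\bar a\qquad(w\in W). \tag{4}$$
Thus $\sum_a a\otimes\bar a$ and $\sum_a\varepsilon_a\,\bar a\otimes a$ both correspond to the identity under the equivariant isomorphism $W\otimes W\to\operatorname{End}W$ given by $w\otimes w'\mapsto(w',\cdot)\,w$. So these two tensors are equal and invariant. Hence the even operators
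$$u\cdot v:=\sum_a u^av^{\bar a}=\sum_a\varepsilon_a\,u^{\bar a}v^a\qquad(u,v\in H) \tag{5}$$
preserve $V$.

**Lemma 1.** *The assignment $uv\mapsto u\cdot v$, $c\mapsto r$ is a representation of $\mathcal L$ on $F$.*

*Proof.* By (3), $\varepsilon_au^{\bar a}v^a=v^au^{\bar a}+\varepsilon_a\kappa(u,v)$. Summing over $a$ gives $u\cdot v-v\cdot u=r\kappa(u,v)$, which is (1). For $y\in H$, equations (3) and (4) give
$$[u\cdot v,\,y^w]=\kappa(v,y)\sum_a(\bar a,w)u^a+\kappa(u,y)\sum_a\varepsilon_a(a,w)v^{\bar a}=\kappa(v,y)\,u^w+\kappa(u,y)\,v^w .$$
The Leibniz rule applied to $u'\cdot v'$ now gives (2). ∎

Put $\omega_{st}=\frac12\big(h_s(-1)\cdot h_t(-1)\big)1\in V_2$. Its vertex operator is $\frac12\sum_a{:}h_s^a(z)h_t^{\bar a}(z){:}$. By (5), this is $L_{st}(z)$ acting on $F$ through Lemma 1. The standard conformal vector of $F$, and of $V$, is $\omega=\sum_s\omega_{ss}$.

**Coordinates.** The indices $i,j,l$ range over $\{1,\dots,d\}\times\mathbb Z_{>0}$. For $i=(s,k)$ put
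$$x_i=h_s(-k),\qquad p_i=h_s(k)/k,\qquad \partial_i^a=p_i^{\bar a}.$$
Then $F$ is the polynomial superalgebra in the variables $x_i^a$, and $\partial_i^a$ is the left derivative with respect to $x_i^a$.

The variable $x^a_{(s,k)}$ has *degree* $1$ and *weight* $k$. The space $V$ is graded by both degree and weight, and its weight spaces are finite-dimensional. Call an index $i$ *fresh* for $f\in F$ if no variable $x_i^a$ occurs in $f$. All but finitely many indices are fresh for a given $f$.

**Lemma 2.** *A subspace $S\subseteq F$ that is stable under all modes of the fields $L_{st}(z)$ is stable under every operator $u\cdot v$.*

*Proof.* The operator $D_s=\sum_{k>0}h_s(-k)\cdot h_s(k)$ is a mode of $L_{ss}(z)$. It multiplies a monomial by the total weight of its factors of the form $x^a_{(s,k)}$. So it is diagonalizable, and $S$ is spanned by $D_s$-eigenvectors.

Let $f\in S$ have eigenvalue $\mu$, and let $t\ne s$. For each $N\in\mathbb Z$, the space $S$ contains the finite sum
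$$\sum_{k\in\mathbb Z}\big(h_s(k)\cdot h_t(N-k)\big)f .$$
The $k$-th term lies in the eigenspace of $D_s$ for $\mu-k$. These eigenvalues are distinct, so each term lies in $S$. Thus $S$ is stable under every $h_s(k)\cdot h_t(k')$ with $s\ne t$.

Now let $u=h_s(k)$, $v=h_s(k')$ and $f\in S$. Since $d\ge2$, there is an index $j$ that is fresh for $f$ and whose first component is not $s$. It is also fresh for each $v^{\bar b}f$. Hence
$$(u\cdot v)f=\sum_{a,b}u^a\,\partial_j^a\,x_j^b\,v^{\bar b}f=(u\cdot p_j)(x_j\cdot v)f\in S. \qquad ∎$$

## 3. The invariants

Define
$$Q_{ij}=x_i\cdot x_j,\qquad \Delta_{ij}=p_i\cdot p_j,\qquad E_{ij}=x_i\cdot p_j=\sum_ax_i^a\partial_j^a,\qquad e_{ab}=\sum_jx_j^a\partial_j^b .$$
Every sum over $j$ in this section is finite when applied to a polynomial. The derivation $E_{ij}$ changes only lower indices, and the superderivation $e_{ab}$ changes only upper indices. They commute on the variables, and hence on $F$.

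Give $F$ the positive definite Hermitian form $\langle\ ,\ \rangle$ in which distinct monomials are orthogonal and the squared norm of a monomial is the product of the factorials of its exponents. For both parities, the ordinary adjoint of $x_i^a$ is $\partial_i^a$. In particular $e_{ab}^*=e_{ba}$. We do not need this form to be invariant.

The operators on which the proof rests are
$$Z_l^a=\sum_b\varepsilon_b\,\partial_l^b\,e_{ba}-\partial_l^a,\qquad T_{il}=\sum_ax_i^aZ_l^a .$$
Since $\sum_b\varepsilon_b\partial_l^bx_j^b=E_{jl}+r\delta_{jl}$ and $[E_{jl},x_i^a]=\delta_{il}x_j^a$, we have
$$T_{il}-(r-1)E_{il}=\sum_{j,a,b}x_i^ax_j^b\,\partial_l^b\partial_j^a=\sum_j\big(E_{jl}E_{ij}-\delta_{il}E_{jj}\big).$$
The adjoint of $x_i^ax_j^b\partial_l^b\partial_j^a$ is $x_j^ax_l^b\partial_j^b\partial_i^a=x_l^bx_j^a\partial_i^a\partial_j^b$, and $E_{il}^*=E_{li}$. So the two sums show, respectively, that
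$$T_{il}^*=T_{li},\qquad [T_{il},e_{ab}]=0. \tag{6}$$

**Lemma 3.** *For $f\in V$,*
$$T_{il}f=\sum_jQ_{ij}\Delta_{lj}f .$$

*Proof.* Put $\sigma_{ab}=(-1)^{|a||b|}$. The map $w\mapsto(\bar a,w)\,b-\sigma_{ab}(b,w)\,\bar a$ is one of the standard generators of $\mathfrak{osp}(W)$. It acts on $F$ as $e_{ba}-\sigma_{ab}\sum_jx_j^{\bar a}p_j^b$. Therefore
$$e_{ba}f=\sigma_{ab}\sum_jx_j^{\bar a}p_j^bf .$$
We have $\sigma_{ab}=\varepsilon_b$ whenever $(\bar b,\bar a)\ne0$, so (3) gives
$$\sigma_{ab}\,\partial_l^bx_j^{\bar a}=x_j^{\bar a}\partial_l^b+\varepsilon_b\,\delta_{jl}\,(\bar b,\bar a).$$
Combining these two equations and using (5) and (4), we get
$$\sum_b\varepsilon_b\partial_l^be_{ba}f=\sum_jx_j^{\bar a}\sum_b\varepsilon_b\,p_l^{\bar b}p_j^bf+\sum_b(\bar b,\bar a)\,p_l^bf=\sum_jx_j^{\bar a}\Delta_{lj}f+\partial_l^af .$$
That is, $Z_l^af=\sum_jx_j^{\bar a}\Delta_{lj}f$. Multiply by $x_i^a$ and sum over $a$. ∎

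**Lemma 4.** *If $f\in V$ is killed by every $T_{il}$, then $f$ is constant.*

*Proof.* Let $K\subseteq F$ be the common kernel of the $T_{il}$, and let $g\in K$. An index $i$ that is fresh for $g$ is fresh for every $Z_l^ag$. For such an $i$ we get $Z_l^ag=\partial_i^aT_{il}g=0$. Multiplying by $x_l^a$ and summing over $l$ gives, for each $a$,
$$\sum_b\varepsilon_b\,e_{ab}e_{ba}\,g=e_{aa}\,g. \tag{7}$$
Taking the inner product with $g$ gives
$$\sum_{b\text{ even}}\|e_{ba}g\|^2-\sum_{b\text{ odd}}\|e_{ba}g\|^2=\langle e_{aa}g,g\rangle. \tag{8}$$
The operator $e_{aa}$ multiplies a monomial by its degree $\nu_a$ in the variables with upper index $a$. So the right side of (8) is nonnegative, and it vanishes only if none of these variables occurs in $g$.

*Case $(0|2n)$.* Take $g=f$. The left side of (8) is at most $0$ for every $a$. Hence $f$ is constant.

*Case $(m|0)$.* The reflection $a\mapsto-a$ fixes $f$. So in every monomial of $f$ the number $\nu_a$ is even, and $\nu_a^2\ge2\nu_a$. By (8),
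$$\langle e_{aa}f,f\rangle\ \ge\ \|e_{aa}f\|^2\ \ge\ 2\langle e_{aa}f,f\rangle .$$
Hence $\langle e_{aa}f,f\rangle=0$ for every $a$, and $f$ is constant.

*Case $(1|2n)$.* The $T_{il}$ preserve degree, so we may assume that $f$ is nonzero and homogeneous of degree $N$. Since $-\mathrm{id}_W\in O(1)\times Sp(2n)$, the number $N$ is even.

Let $o$ be the even basis vector. For odd $b$, the operator $e_{ob}$ preserves degree and lowers the number of odd factors by one. It also preserves $K$, by (6). Apply such operators to $f$ for as long as a nonzero result is possible. We reach a nonzero $g\in K$, homogeneous of degree $N$, with $e_{ob}g=0$ for all odd $b$.

For this $g$ and every odd $a$, the left side of (8) is at most $0$. So $g$ contains no odd variables. It follows that $e_{oo}g=Ng$, and that $e_{ob}e_{bo}g=Ng$ for each of the $2n$ odd $b$. Equation (7) with $a=o$ now reads
$$N^2-2nN=N.$$
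Thus $N=0$ or $N=2n+1$. Since $N$ is even, $N=0$. ∎

**Proposition 5.**

(a) *If $f\in V$ is killed by every $\Delta_{ij}$, then $f$ is constant.*

(b) *$V$ is spanned by the vectors $Q_{i_1j_1}\cdots Q_{i_kj_k}1$ with $k\ge0$.*

*Proof.* Part (a) is immediate from Lemmas 3 and 4.

For (b), let $R=\sum_{i,j}Q_{ij}V$. This is a weight-graded subspace of $V$, and $T_{il}V\subseteq R$ by Lemma 3. If $f\in V$ is orthogonal to $R$, then (6) gives
$$\|T_{il}f\|^2=\langle f,\,T_{li}T_{il}f\rangle=0$$
for all $i,l$. So $f$ is constant by Lemma 4. The weight spaces are finite-dimensional and mutually orthogonal, so $V=\mathbb C1+R$. Induction on the weight proves (b). ∎

## 4. Proof of Theorem A

**Part 1.** By Proposition 5(b), $V$ is purely even, $V_0=\mathbb C1$, $V_1=0$, and $V_2$ is spanned by the vectors $\omega_{st}=\omega_{ts}$. Lemma 1 gives
$$\Delta_{ij}Q_{ij}1=r(1+\delta_{ij}).$$
This has two consequences. First, $\omega_{(3)}\omega=d\cdot\frac14\cdot2r=dr/2$, so the central charge is $dr$. Second, each $\omega_{st}$ is nonzero. The $\omega_{st}$ with $s\le t$ have no monomials in common, so
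$$A\longmapsto\omega_A=\tfrac12\sum_{s,t}A_{st}\,\omega_{st}$$
is a linear isomorphism $\mathcal J\to V_2$. The mode
$$(\omega_A)_{(1)}=\tfrac12\sum_{s,t}\sum_{k>0}A_{st}\,h_s(-k)\cdot h_t(k)$$
is a derivation of the polynomial superalgebra $F$, and it acts on $\mathfrak h(-1)\otimes W$ as $\frac12A\otimes\mathrm{id}$. By the Leibniz rule it sends $\omega_{A'}$ to $\omega_{(AA'+A'A)/2}$. So the Griess algebra is $\mathcal J$.

**Part 2.** The vertex subalgebra generated by $V_2$ contains $1$, and by Lemma 2 it is stable under every $Q_{ij}$. By Proposition 5(b) it equals $V$.

**Part 3.** Let $S$ be a nonzero ideal of $V$. It is graded by weight, so we can choose a nonzero homogeneous $f\in S$ of least weight. Each $\Delta_{ij}f$ lies in $S$ by Lemma 2 and has smaller weight, so it is zero. By Proposition 5(a), $f$ is a nonzero constant, and hence $S=V$. Thus $V$ is simple.

By Lemma 1, $V$ is an $\mathcal L$-module, and $1\in V$ satisfies the defining relations of $M_r$. So there is an $\mathcal L$-module map $M_r\to V$ with $\mathbf 1\mapsto1$. Its restriction $\varphi$ to $V_{\mathcal J,r}$ intertwines the generating fields $L_{st}(z)$ with the fields $Y(\omega_{st},z)$.

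By the iterate formula, the vectors $v$ satisfying $\varphi\,Y(v,z)=Y(\varphi v,z)\,\varphi$ form a vertex subalgebra. This subalgebra contains the generators, so $\varphi$ is a homomorphism. It preserves the conformal vector, and it is onto by Part 2. Therefore $V$ is the simple quotient of $V_{\mathcal J,r}$. ∎

## 5. The character formula

For completeness we also prove the second theorem of [Z]. The computation is that of Creutzig and Linshaw [CL], followed by Zhao's factorization. No novelty is claimed in this section.

Let $r=-2n$. Let $\eta_1,\dots,\eta_n$ be the standard orthonormal basis of $\mathbb R^n$, and put
$$\Phi^+=\{\eta_j\pm\eta_i:i<j\}\cup\{\eta_1,\dots,\eta_n\},\qquad\rho_0=(1,2,\dots,n),\qquad\rho_1=(\tfrac12,\dots,\tfrac12).$$
Thus $\Phi^+$ is a positive system of type $B_n$ with Weyl vector $\rho=\rho_0-\rho_1$, and $\rho_0$ is the Weyl vector of type $C_n$. The dominant weights of $Sp(2n)$ form the set $\Lambda=\{\lambda\in\mathbb Z^n:0\le\lambda_1\le\dots\le\lambda_n\}$. Write $L(\lambda)$ for the corresponding simple module. Put $P(q)=\prod_{k\ge1}(1-q^k)^{-1}$ and
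$$B_\lambda(q)=q^{\frac12|\lambda+\rho_1|^2-\frac12|\rho_1|^2}\,P(q)^n\prod_{\alpha\in\Phi^+}\big(1-q^{(\lambda+\rho_0,\alpha)}\big).$$

**Theorem B** (Zhao [Z, Theorem 2]). *For $r=-2n$,*
$$\operatorname{Tr}_Vq^{L(0)}=\sum_{\lambda^1,\dots,\lambda^d\in\Lambda}\dim\big(L(\lambda^1)\otimes\dots\otimes L(\lambda^d)\big)^{Sp(2n)}\;B_{\lambda^1}(q)\cdots B_{\lambda^d}(q).$$

*Proof.* As a graded $Sp(2n)$-module, $F=\mathcal A^{\otimes d}$, where the exterior algebra $\mathcal A$ has character
$$\chi=\prod_{i=1}^n\prod_{k\ge1}(1+z_iq^k)(1+z_i^{-1}q^k).$$
So it suffices to show that $L(\lambda)$ has graded multiplicity $B_\lambda(q)$ in $\mathcal A$.

Put $J_\mu=\sum_\tau\det(\tau)\,z^{\tau\mu}$, where $\tau$ runs over the signed permutations, and put $\ell=\lambda+\rho_0$. By Weyl's character formula, the multiplicity is the coefficient of $z^\ell$ in $J_{\rho_0}\chi$. The denominator formulas of types $C_n$ and $B_n$ give
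$$J_{\rho_0}=J_\rho\prod_{i=1}^n\big(z_i^{1/2}+z_i^{-1/2}\big).$$
Jacobi's triple product identity states that
$$\big(z^{1/2}+z^{-1/2}\big)\prod_{k\ge1}(1+zq^k)(1+z^{-1}q^k)=P(q)\sum_{\nu\in\mathbb Z+\frac12}z^\nu q^{\nu^2/2-1/8}.$$
The required coefficient is therefore
$$P(q)^n\sum_\tau\det(\tau)\,q^{\frac12|\ell-\tau\rho|^2-\frac n8}=P(q)^n\,q^{\frac12|\ell-\rho|^2-\frac n8}\sum_\tau\det(\tau)\,q^{(\ell,\,\rho-\tau\rho)}.$$
By the denominator formula of type $B_n$, the last sum equals $\prod_{\alpha\in\Phi^+}(1-q^{(\ell,\alpha)})$. Since $\ell-\rho=\lambda+\rho_1$ and $n/8=\frac12|\rho_1|^2$, the coefficient is $B_\lambda(q)$. ∎
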